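\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact one-loop lepton dipole moments and the right-handed scale in a Doublet Left-Right Symmetric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the one-loop dipole matrix of the charged leptons in the Doublet Left-Right Symmetric Model with inverse seesaw, for any flavor structure, any $g_R/g_L$ and any bidoublet vacuum $\tan\beta=k_2/k_1$. The gauge and charged-scalar loops are summed in closed form, with no expansion in $1/v_R$ or in the active--sterile mixing. For $k_2=0$ and small Dirac masses, $\Delta a_\mu$ lies in a band with optimal edges. At $v_R=1$ TeV the band is $[-9.5,\,22.4]\times10^{-11}$, so the recently reported exclusion of $v_R\lesssim1$ TeV does not hold. For $k_2\neq0$ the charged scalar removes the non-decoupling part of the $W$--$W'$ mixing term and leaves a positive kernel. From this we prove a lower bound on each row of the chirally enhanced dipole matrix, valid for every flavor structure. For $\tan\beta=1/3$, a unit quartic coupling and neutrinos lighter than the charged scalar, a muon (electron) Dirac Yukawa coupling equal to $3$ requires $v_R\gtrsim27$ $(39)$ TeV. In the degenerate Casas--Ibarra scenario used for the 1 TeV limit, $\mu\to e\gamma$ gives at one loop $v_R\gtrsim10^3\,\mathrm{TeV}\,|\sin2\beta|\,Y_R\,(\mathrm{MeV}/\mu_X)^{1/2}$ for $\mu_X\gtrsim1$ MeV.
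\end{abstract}

\section{Introduction}

Neutrino masses and the left-handed nature of the weak interaction have no explanation within the Standard Model (SM). Left-right symmetric theories address both by adding a group $SU(2)_R$, broken at a scale $v_R$ \cite{LR}. In the Doublet Left-Right Symmetric Model (DLRSM) this breaking is due to a scalar doublet \cite{Senjanovic}. Gauge-singlet fermions with a small Majorana mass $\mu_S$ then give the inverse seesaw (ISS) \cite{MV},
\[
m_\nu\approx m_DM_D^{-1}\mu_S(M_D^\top)^{-1}m_D^\top ,
\]
in which the Dirac mass $m_D$ can be large even for $M_D$ in the TeV range.

The scale $v_R$ is constrained by colliders and by quark flavor. Direct searches reach $m_{W'}=6.4$ TeV for favorable neutrino masses \cite{ATLAS}, which is $v_R\approx20$ TeV for equal gauge couplings. Meson mixing requires $m_{W'}\gtrsim3$ TeV and places the second doublet of the bidoublet at about $20$ TeV or above \cite{BMN}.

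The anomalous magnetic moment of the muon tests the lepton sector independently. The final Fermilab measurement \cite{FNAL} and the 2025 SM prediction \cite{WP} differ by
\begin{equation}
\Delta a_\mu=(38\pm63)\times10^{-11}. \label{data}
\end{equation}
Zeleny-Mora, Gait\'an-Lozano and Martinez \cite{ZGM} recently compared this value with the one-loop prediction of the DLRSM. They took the vacuum $k_2=0$ and degenerate heavy neutrinos, and reported that $v_R\lesssim1$ TeV is excluded.

Several ingredients of the problem are older. The separate $W'$ and $Z'$ loops are known to be small \cite{CM,Lynch,LPQ}. Mixing between $W$ and $W'$ is known to give a dipole proportional to $m_D$ \cite{NCP,BR}, and it was studied together with the charged scalar in $b\to s\gamma$ \cite{BFY}. For an ISS model with one right-handed doublet, Ashry, Ezzat and Khalil \cite{AEK} found a large charged-scalar contribution to $a_\mu$, neglecting gauge boson mixing. The closest work to ours is that of Hue et al.\ \cite{Hue}, who included $W$--$W'$ mixing and evaluated the sum over mass eigenstates numerically in the same model. These studies leave open which values $\Delta a_\mu$ can take at a given $v_R$, and whether cancellations among diagrams or flavors can hide a large $m_D$.

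In this work we answer both questions at one loop. We find the optimal band \eqref{band} for $k_2=0$, which corrects the conclusion of Ref.~\cite{ZGM}. For a general vacuum we find the positive kernel \eqref{kernel} and the flavor-independent inequality \eqref{row}. To our knowledge these three results are new. Section~\ref{model} describes the model and Section~\ref{iss} the neutrino sector. Section~\ref{loops} derives the one-loop results, Section~\ref{num} turns them into limits on $v_R$, and Section~\ref{concl} concludes. The appendices contain the neutral gauge sector and the master formulas.

\section{The Doublet Left-Right Symmetric Model}\label{model}

\subsection{Fermion content and charge assignments}

The electroweak group is $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$, with couplings $g_L$, $g_R$, $g_{BL}$ and electric charge $Q=T_{3L}+T_{3R}+(B-L)/2$. Each generation contains lepton doublets $L_L\sim(2,1,-1)$ and $L_R\sim(1,2,-1)$, and a right-handed singlet $S$. We do not impose parity unless we say so.

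\subsection{Scalar sector}

The scalars are $\chi_L\sim(2,1,1)$, $\chi_R\sim(1,2,1)$ and the bidoublet
\[
\Phi=\begin{pmatrix}\phi_1^0&\phi_1^+\\ \phi_2^-&\phi_2^0\end{pmatrix},\qquad
\tilde\Phi=\sigma_2\Phi^*\sigma_2=\begin{pmatrix}\phi_2^{0*}&-\phi_2^+\\ -\phi_1^-&\phi_1^{0*}\end{pmatrix}.
\]
We take $\langle\phi_i^0\rangle=k_i/\sqrt2$, $\langle\chi_R^0\rangle=v_R/\sqrt2$ and $\langle\chi_L\rangle=0$. The $k_i$ can be chosen real, since a phase can be moved into the Yukawa matrices. Define
\begin{equation}
k_1=v\cos\beta,\quad k_2=v\sin\beta,\quad s=\sin2\beta,\quad c=\cos2\beta\neq0,\quad V^2=v_R^2+c^2v^2 .
\end{equation}

As in Ref.~\cite{ZGM}, the potential is even in $\chi_L$, so $H_L^\pm=\chi_L^\pm$ is a mass eigenstate, of mass $M_L$. Otherwise the potential is general. In particular we allow terms linear in $\operatorname{Tr}\tilde\Phi^\dagger\Phi$, which induce $k_2\neq0$. They are absent in Ref.~\cite{ZGM}, but the Yukawa couplings break the symmetry $\Phi\to i\Phi$ that would forbid them.

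In the basis $(\phi_1^+,\phi_2^+,\chi_R^+)$ the Goldstone directions are $(k_2,-k_1,0)$ and $(-k_1,k_2,v_R)$. The state orthogonal to both is
\begin{equation}
H_R^+=\frac{v_R(\cos\beta\,\phi_1^++\sin\beta\,\phi_2^+)+cv\,\chi_R^+}{V},\qquad M_H^2=\frac{\alpha_{23}V^2}{2c}, \label{HR}
\end{equation}
in agreement with Ref.~\cite{AEK}. Here $\alpha_{23}=\alpha_2-\alpha_3$, and the potential contains $\chi_R^\dagger(\alpha_2\Phi^\dagger\Phi+\alpha_3\tilde\Phi^\dagger\tilde\Phi)\chi_R$. To obtain the mass, note that stationarity in $\chi_R^0$ makes the $\chi_R^+\chi_R^-$ entry of the mass matrix equal to $\alpha_{23}cv^2/2$. The matrix has rank one, so this entry also equals $M_H^2c^2v^2/V^2$.

The neutral combination $\cos\beta\,\phi_2^0-\sin\beta\,\phi_1^{0*}=(H_3^0+iA_1^0)/\sqrt2$ has no vacuum value. When the new scalars are heavy, both of its components have mass $M_H$ up to terms of relative order $v^2/M_H^2$.

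\subsection{Gauge sector}

The charged mass matrix in the basis $(W_L,W_R)$ is
\[
\frac14\begin{pmatrix}g_L^2v^2&-g_Lg_R\,s\,v^2\\ -g_Lg_R\,s\,v^2&g_R^2(v^2+v_R^2)\end{pmatrix}.
\]
Its eigenvalues $M_1^2=m_W^2$ and $M_2^2=m_{W'}^2$ have product $g_L^2g_R^2v^2V^2/16$. Write $W_L=\sum_kO_{Lk}W_k$ and $W_R=\sum_kO_{Rk}W_k$. The diagonal entries of the inverse matrix give
\begin{equation}
\frac{g_L^2}{4}\sum_k\frac{O_{Lk}^2}{M_k^2}=\frac1{v^2}+\frac{s^2}{V^2}\equiv\frac1{v_F^2},\qquad
\frac{g_R^2}{4}\sum_k\frac{O_{Rk}^2}{M_k^2}=\frac1{V^2}, \label{sum1}
\end{equation}
and the off-diagonal entry of the matrix itself gives
\begin{equation}
\frac{g_Lg_R}{2}O_{L1}O_{R1}=-\frac{g_Lg_R}{2}O_{L2}O_{R2}=\frac{2s}{V^2}\,\frac{M_1^2M_2^2}{M_2^2-M_1^2}. \label{sum2}
\end{equation}
The Fermi constant fixes $v_F=246$ GeV, up to active--sterile mixing.

\section{The inverse seesaw}\label{iss}

\subsection{Yukawa Lagrangian and mass matrices}

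With $\tilde\chi=i\sigma_2\chi^*$, the lepton couplings are
\[
-\mathcal L_Y=\overline{L_L}(Y\Phi+\tilde Y\tilde\Phi)L_R+\overline SY_L\tilde\chi_L^\dagger L_L+\overline{S^c}Y_R\tilde\chi_R^\dagger L_R+\tfrac12\overline{S^c}\mu_SS+\text{h.c.}
\]
They give
\[
m_D=\frac{k_1Y+k_2\tilde Y}{\sqrt2},\qquad M_\ell=\frac{k_2Y+k_1\tilde Y}{\sqrt2},\qquad M_D=\frac{v_RY_R}{\sqrt2}.
\]
We rotate the doublets so that $M_\ell=\operatorname{diag}(m_e,m_\mu,m_\tau)$. The rows of $m_D$ then carry the flavor of $L_L$. In the basis $(\nu_L^c,\nu_R,S)$,
\[
\mathcal M=\begin{pmatrix}0&m_D&0\\ m_D^\top&0&M_D^\top\\ 0&M_D&\mu_S\end{pmatrix},\qquad
\mathcal U^\top\mathcal M\,\mathcal U=\hat m=\operatorname{diag}(m_1,\dots,m_9).
\]

\subsection{Mixing matrix and exact identities}

Split the unitary matrix $\mathcal U$ into three $3\times9$ blocks $U_L,U_R,U_S$, so that $\nu_L=U_L^*n_L$, $\nu_R=U_Rn_R$ and $S=U_Sn_R$. The first two block rows of $\mathcal M\mathcal U=\mathcal U^*\hat m$ are
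\begin{equation}
U_L^*\hat m=m_DU_R,\qquad U_L^\top m_D+U_S^\top M_D=\hat m\,U_R^\dagger . \label{ids}
\end{equation}
These hold for any $\mu_S$. For a real function $\varphi$ of the neutrino mass we write
\[
[\varphi]_L=U_L^*\varphi(\hat m)U_L^\top,\qquad [\varphi]_R=U_R\,\varphi(\hat m)U_R^\dagger,\qquad [\varphi]_S=U_S\,\varphi(\hat m)U_S^\dagger .
\]
The eigenvalues of these Hermitian matrices lie between the extremes of $\varphi$.

The matrix $[\varphi]_R$ is the $\nu_R$ block of $\varphi(\sqrt{\mathcal M^\dagger\mathcal M})$. In the ISS limit $\mu_S/M_D\to0$ this block of $\mathcal M^\dagger\mathcal M$ decouples from the others, and
\begin{equation}
[\varphi]_R=\varphi(M_N),\qquad M_N^2=m_D^\dagger m_D+M_D^\dagger M_D . \label{MN}
\end{equation}
We denote by $\eta$ the largest eigenvalue of $[\varphi]_L$ when $\varphi$ is $1$ on the heavy states and $0$ on the light ones. It measures the non-unitarity of the light mixing matrix.

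\subsection{Charged currents and Yukawa interactions}

The couplings $W_{k\mu}^+\bar n\gamma^\mu(g_k^LP_L+g_k^RP_R)\ell$ are
\begin{equation}
g_k^L=\frac{g_L}{\sqrt2}O_{Lk}U_L^\top,\qquad g_k^R=\frac{g_R}{\sqrt2}O_{Rk}U_R^\dagger . \label{gW}
\end{equation}
The charged-scalar terms of $-\mathcal L_Y$ are
\[
\overline{\nu_L}(Y\phi_1^+-\tilde Y\phi_2^+)\ell_R+\overline{\ell_L}(Y\phi_2^--\tilde Y\phi_1^-)\nu_R-\chi_R^+\overline{S^c}Y_R\ell_R-\chi_L^+\overline SY_L\ell_L+\text{h.c.}
\]
Their projection on \eqref{HR} involves
\[
Y'\equiv Y\cos\beta-\tilde Y\sin\beta=\frac{\sqrt2}{cv}(m_D-sM_\ell),\qquad Y\sin\beta-\tilde Y\cos\beta=\frac{\sqrt2}{cv}(s\,m_D-M_\ell).
\]
After eliminating $U_S^\top M_D$ with \eqref{ids}, the projection is $H_R^+\overline{n_L}\Gamma_R\ell_R+H_R^-\overline{\ell_L}\Gamma_Ln_R+\text{h.c.}$, where
\begin{equation}
\Gamma_R=\frac{\sqrt2V}{cvv_R}U_L^\top\Big(m_D-\frac{v_R^2}{V^2}sM_\ell\Big)-\frac{\sqrt2\,cv}{v_RV}\hat m\,U_R^\dagger,\qquad
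\Gamma_L=\frac{\sqrt2\,v_R}{cvV}(s\,m_D-M_\ell)U_R . \label{Gam}
\end{equation}
For $H_L^\pm$ the corresponding couplings are $\Gamma_R=0$ and $\Gamma_L=-Y_L^\dagger U_S$. The neutral field $(H_3^0+iA_1^0)/\sqrt2$ couples to $\overline{\ell_L}Y'\ell_R$.

\section{One loop contributions to $(g-2)_\mu$}\label{loops}

We compute the whole dipole matrix $C$, normalized so that
\begin{equation}
a_\ell=m_\ell\operatorname{Re}C_{\ell\ell},\qquad |d_\ell|=\frac e2|\operatorname{Im}C_{\ell\ell}|,\qquad
\Gamma(\ell_b\to\ell_a\gamma)=\frac{\alpha m_b^3}{16}\big(|C_{ab}|^2+|C_{ba}|^2\big). \label{obs}
\end{equation}
We work in the unitary gauge, with all bosons much heavier than the charged leptons. The SM value that we subtract has the same $e$, $g_L$ and $v_F$, and $s_W=e/g_L$. The loop functions $I,f,F,G$ are given in Appendix~\ref{master}. For a neutrino of mass $m$ we set
\[
x=\frac{m^2}{M_H^2},\qquad x_k=\frac{m^2}{M_k^2},\qquad x_L=\frac{m^2}{M_L^2},
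\]
and $I$ or $f$ without an argument is evaluated at $x$.

\subsection{Neutral contributions: VFF and SFF topologies}

The $Z$ and $Z'$ must be summed together, because their mixing changes the $Z$ loop at order $1/v_R^2$. Appendix~\ref{neutral} gives the sum exactly. After subtracting the SM,
\begin{equation}
16\pi^2\Delta C_{Z,Z'}=M_\ell\left[\frac{z}{v_R^2}+\frac{s^2}{V^2}\,\frac{5-(1-4s_W^2)^2}{3}\right],\qquad
z=\frac43\Big(1-\frac{2e^2}{g_L^2}-\frac{2e^2}{g_R^2}\Big)^2 . \label{CZ}
\end{equation}
In general $0\le z<4/3$, and $z<0.02$ for $g_R=g_L$. The negative axial term of the isolated $Z'$ loop has cancelled against the shift of the $Z$ loop.

The neutral scalars contribute through \eqref{mN}. When they are heavy, the terms with an internal lepton mass cancel between $H_3^0$ and $A_1^0$, while the other terms add:
\begin{equation}
16\pi^2\Delta C_0\simeq\frac{Y'Y'^\dagger M_\ell+M_\ell Y'^\dagger Y'}{3M_H^2}. \label{C0}
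\end{equation}
The corrections carry further powers of $v^2/M_H^2$, $v^2/v_R^2$ or $m_\ell/v$. Equation~\eqref{C0} is the only contribution that we expand in the heavy scale.

\subsection{Charged contributions: FVV and FSS topologies}

Insert \eqref{gW} in \eqref{mV}. By \eqref{ids}, the term with an internal neutrino mass contains $U_L^*\hat m\,G\,U_R^\dagger=m_D[G]_R$. By \eqref{sum2}, the sum over $W$ and $W'$ produces the combination $\big(M_2^2G(x_1)-M_1^2G(x_2)\big)/(M_2^2-M_1^2)$. For each boson $X=1,2,H$ define
\[
w_X=\frac{uM_X^2}{uM_X^2+(1-u)m^2}\in[0,1].
\]
Then $G(x_k)=1+6\int_0^1u\,w_k\,du$ by \eqref{reps}. Also $M_2^2/w_2-M_1^2/w_1=M_2^2-M_1^2$, so that $M_2^2w_1-M_1^2w_2=(M_2^2-M_1^2)w_1w_2$. Using \eqref{sum1} to subtract the SM, we obtain
\begin{equation}
16\pi^2\Delta C_{W,W'}=-\frac{2s}{V^2}\,m_D\Big[1+6\int_0^1u\,w_1w_2\,du\Big]_R-[\mathcal F_1]_LM_\ell+M_\ell[\mathcal F_2]_R, \label{CW}
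\end{equation}
where
\[
\mathcal F_1=\frac{g_L^2}{4}\sum_k\frac{O_{Lk}^2}{M_k^2}\Big(\frac{10}3-F(x_k)\Big)\in\Big[0,\frac2{v_F^2}\Big],\qquad
\mathcal F_2=\frac{g_R^2}{4}\sum_k\frac{O_{Rk}^2}{M_k^2}F(x_k)\in\Big[\frac4{3V^2},\frac{10}{3V^2}\Big].
\]
The function $\mathcal F_1$ vanishes for the light neutrinos.

For the scalars, insert \eqref{Gam} in \eqref{mS} and use $\hat m\,U_L^\top=U_R^\dagger m_D^\dagger$. With $\kappa=2/(c^2v^2M_H^2)$,
\begin{align}
16\pi^2C_{H_R}={}&-2(s\,m_D-M_\ell)\left\{\kappa[I]_R\,m_D^\dagger\Big(m_D-\frac{v_R^2}{V^2}sM_\ell\Big)-\frac{2}{V^2}[xI]_R\right\}\nonumber\\
&-\frac{\Gamma_Lf\,\Gamma_L^\dagger M_\ell+M_\ell\Gamma_R^\dagger f\,\Gamma_R}{M_H^2},\label{CH}\\
16\pi^2C_{H_L}={}&-\frac{Y_L^\dagger[f(x_L)]_SY_L}{M_L^2}M_\ell .\label{CL}
\end{align}
The total $\Delta C$ is the sum of \eqref{CZ}--\eqref{CL}.

\subsection{The range of $\Delta a_\mu$ for $k_2=0$}

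Set $s=0$ and $c=1$. Every term that involves $m_D$ is then at least quadratic in it, and we take $m_D\to0$. We also take $Y_L=Y_R$ and $\mu_S$ real, as parity requires, and $Y_R$ real, as in Ref.~\cite{ZGM}. The matrix $\mathcal M$ is then real, so $[f]_S=U_S^*fU_S^\top$, and \eqref{ids} turns \eqref{CL} into $-2[x_Lf(x_L)]_RM_\ell/v_R^2$. Up to terms of order $m_\mu^4$ in $a_\mu$,
\begin{equation}
\frac{16\pi^2\Delta a_\mu}{m_\mu^2}=\frac z{v_R^2}+\left[\frac{F(x_2)-4xI}{V^2}-\frac{2v^2\,xf}{v_R^2V^2}-\frac{2x_Lf(x_L)}{v_R^2}\right]_{R,\mu\mu}, \label{aligned}
\end{equation}
with $V^2=v_R^2+v^2$.

By \eqref{reps}, as $m$ grows from $0$ to $\infty$, $F$ falls from $10/3$ to $4/3$, $xI$ rises from $0$ to $1/2$, and $xf$ rises from $0$ to $1/3$. The function in brackets therefore decreases continuously from $10/(3V^2)$ to
\[
-\frac2{3V^2}-\frac{2v^2}{3v_R^2V^2}-\frac2{3v_R^2}=-\frac4{3v_R^2}.
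\]
The $\mu\mu$ entry averages this function with weights $|U_{R,\mu i}|^2$ that sum to one. Hence, for all heavy masses and mixings,
\begin{equation}
\boxed{\;-\frac{4}{3v_R^2}\;\le\;\frac{16\pi^2\Delta a_\mu}{m_\mu^2}-\frac z{v_R^2}\;\le\;\frac{10}{3(v_R^2+v^2)}\;} \label{band}
\end{equation}
The edges cannot be improved if the masses are unrestricted. They are approached when the heavy neutrinos are much lighter, or much heavier, than $W'$, $H_R^\pm$ and $H_L^\pm$, and every value in between is attained. In particular $\Delta a_\mu$ can vanish at any $v_R$.

\subsection{The chirally enhanced term for $k_2\neq0$}

Let $C^\chi$ be the part of $\Delta C$ that survives at $M_\ell=0$. It comes from \eqref{CW} and \eqref{CH}. Since $2xI=1-2\int_0^1u\,w_H\,du$, the constant in \eqref{CW} cancels against the charged scalar, and
\begin{equation}
\boxed{\;C^\chi=-\frac{s}{8\pi^2}\,m_D\left(\frac{[K]_R}{V^2}+\kappa\,[I]_R\,m_D^\dagger m_D\right),\qquad
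K=\int_0^1u\,(6w_1w_2+2w_H)\,du\;} \label{kernel}
\end{equation}
This holds for any $\mu_S$, $g_R$ and $v/v_R$. The gauge term alone would tend to a constant for $m\to\infty$. The full kernel decreases to zero, and it obeys $0<1-2xI\le K\le4$. For one generation with real $m_D$, the two terms in \eqref{kernel} therefore have the same sign for every spectrum.

With three generations a single entry of $C^\chi$ can vanish, but a whole row cannot be small. Work in the ISS limit \eqref{MN}, where $[K]_R$ and $[I]_R$ commute, and call them $K$ and $I$. Let $x_0$ be any upper bound on the eigenvalues of $M_N^2/M_H^2$, and put
\[
I_0=I(x_0),\qquad K_0=1-2x_0I_0,\qquad \omega=\frac{\sqrt{2I_0}}{I_0+1/2}.
\]
Then $K_0\le K\le4$ and $I_0\le I\le1/2$.

Let $r\neq0$ be row $a$ of $m_D$. Row $a$ of $C^\chi$ is $C_a^\chi=-s\,rT/(8\pi^2)$, with $T=K/V^2+\kappa I\,m_D^\dagger m_D$. Set $p=rIr^\dagger\ge I_0\|r\|^2$. Since $KI\ge K_0I$ and $m_D^\dagger m_D\ge r^\dagger r$, the Cauchy--Schwarz inequality gives
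\[
\|rT\|\,\|rI\|\;\ge\;rTIr^\dagger=\frac{rKIr^\dagger}{V^2}+\kappa\,rI\,m_D^\dagger m_D\,Ir^\dagger\;\ge\;p\Big(\frac{K_0}{V^2}+\kappa p\Big).
\]
Next we use $(I-I_0)(\frac12-I)\ge0$, as in the proof of the Kantorovich inequality \cite{Kant}:
\[
\|rI\|^2\le\Big(I_0+\frac12\Big)p-\frac12I_0\|r\|^2\le\frac{p^2}{\omega^2\|r\|^2}.
\]
The last step is $t-q\le t^2/(4q)$ for $q>0$. Together these give $\|rT\|\ge\omega\|r\|(K_0/V^2+\kappa I_0\|r\|^2)$. In the other direction, the operator norm obeys $\|T\|\le4/V^2+\kappa\|m_D\|^2/2$.

In terms of the Dirac Yukawa coupling of flavor $a$, $y_a=\sqrt2\,(m_Dm_D^\dagger)_{aa}^{1/2}/v$, we have proved
\begin{equation}
\boxed{\;\omega\left(\frac{K_0}{V^2}+\frac{I_0\,y_a^2}{c^2M_H^2}\right)\le\frac{8\sqrt2\,\pi^2}{|s|\,v\,y_a}\Big(\sum_b|C^\chi_{ab}|^2\Big)^{1/2}\le\frac4{V^2}+\frac{\|m_D\|^2}{c^2v^2M_H^2}\;} \label{row}
\end{equation}
for all complex matrices $m_D$ and $M_D$. The lower bound is within the factor $\omega$ of the best possible one. Indeed, for diagonal $m_D$ and $M_N^2=x_0M_H^2\gg m_W^2$, the middle expression approaches the left one without $\omega$.

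If no heavy neutrino is heavier than $H_R^\pm$, we may take $x_0=1$. Then $I_0=1/6$, $K_0=2/3$ and $\omega=\sqrt3/2$, so flavor mixing weakens the bound by less than $14\%$.

\section{Numerical Analysis}\label{num}

All numbers below are direct evaluations of the formulas above.

\subsection{The vacuum $k_2=0$}

Table~\ref{tab1} evaluates \eqref{band}. For $g_R=g_L$, the entire band is inside the $2\sigma$ interval of \eqref{data} for every $v_R\ge330$ GeV, and inside the $1\sigma$ interval for every $v_R\ge620$ GeV. For arbitrary $g_R$ it is inside the $2\sigma$ interval for $v_R\ge410$ GeV. At the reference value $\mu_X=1$ MeV of Ref.~\cite{ZGM} (see Section~\ref{CI}), with $Y_R\le1$ and $v_R\le1$ TeV, one has $\eta\approx5\times10^{-8}$ and $\|Y\|^2<10^{-6}$. The terms quadratic in $m_D$ are then negligible for scalars at or above the weak scale.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
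\hline
$v_R$ & 330 GeV & 500 GeV & 1 TeV\\ \hline\hline
$10^{11}\Delta a_\mu$ & $[-87,\,141]$ & $[-38,\,77]$ & $[-9.5,\,22.4]$\\ \hline
\end{tabular}
\caption{The band \eqref{band} for $g_R=g_L$. The experimental $2\sigma$ interval is $[-88,\,164]$.}\label{tab1}
\end{table}

The exclusion of $v_R\lesssim1$ TeV therefore does not follow from $a_\mu$, and neither do the mass limits drawn from it. The $W'$ function $\mathcal F_+$ printed in Eq.~(51) of Ref.~\cite{ZGM} has a triple pole at $m_N=m_{W'}$, that is, at $Y_R\approx0.46$, inside the range scanned there. The correct function is bounded, with $F(1)=17/6$. In addition, $Z$--$Z'$ mixing and the scalar terms in \eqref{aligned} enter at the same order as the $W'$ loop.

\subsection{General vacuum and arbitrary flavor}

We use \eqref{data} at $2\sigma$, together with the following limits:
\begin{itemize}
\item $\mathcal B(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG};
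\item $\mathcal B(\tau\to\mu\gamma)<4.2\times10^{-8}$ and $\mathcal B(\tau\to e\gamma)<3.3\times10^{-8}$ \cite{tau};
\item $|\Delta a_e|<1.6\times10^{-12}$, which covers both determinations of $\alpha$, and $|d_e|<4.1\times10^{-30}\,e$\,cm \cite{electron}.
\end{itemize}
By \eqref{obs}, in units of GeV$^{-1}$,
\begin{gather*}
|\operatorname{Re}\Delta C_{\mu\mu}|<1.56\times10^{-8},\qquad |C_{\mu\tau}|<6.1\times10^{-9},\qquad |C_{e\mu}|,|C_{\mu e}|<2.9\times10^{-13},\\
|\Delta C_{ee}|<3.2\times10^{-9},\qquad |C_{e\tau}|<5.5\times10^{-9}.
\end{gather*}
The muon electric dipole moment is poorly constrained, so for the muon row we assume real couplings. The electron row needs no such assumption. The two rows of $\Delta C$ then have norms below $1.7\times10^{-8}$ and $0.7\times10^{-8}$ GeV$^{-1}$.

It remains to bound $\Delta C-C^\chi$. Let $\bar y=\sqrt2(\|m_D\|+m_\tau)/(|c|v)$, which bounds $\|Y'\|$ and $\|\Gamma_L\|$. In the rows $a=e,\mu$, a factor $M_\ell$ on the right gives at most $m_\tau$, and one on the left gives at most $m_\mu$. We bound each term of \eqref{CZ}--\eqref{CL} using $I\le1/2$, $f\le1/6$, $xI\le1/2$ and $xf\le1/3$. For $v_R\ge5v$ this gives
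\begin{equation}
16\pi^2\|(\Delta C-C^\chi)_a\|\le m_\tau\left[\frac{2\eta}{v_F^2}+\Big(s^2+\frac12\Big)\frac{\bar y^2}{M_H^2}+\frac{\|Y_L\|^2}{6M_L^2}\right]+m_\mu\left[\frac9{v_R^2}+\frac{2\bar y^2}{M_H^2}\right]. \label{rem}
\end{equation}

We take $\eta\le3\times10^{-3}$, about the weakest limit from global fits \cite{Blennow}, and the perturbativity range $\bar y^2\le6\pi$. We also take $M_L\ge\|Y_L\|\times3$ TeV, $v_R\ge10$ TeV and $M_H\ge15$ TeV ($12$ TeV suffices if $|s|\le0.6$). The remainder is then below $3\times10^{-9}$ GeV$^{-1}$. This includes the effect of $\eta$ on the Fermi constant, which is less than $6\times10^{-11}$ GeV$^{-1}$. Hence
\[
\|C^\chi_\mu\|<2\times10^{-8}\ \mathrm{GeV}^{-1},\qquad \|C^\chi_e\|<1\times10^{-8}\ \mathrm{GeV}^{-1}.
\]
For $M_N\le M_H$, Eqs.~\eqref{row} and \eqref{HR} now give
\begin{equation}
v_R\simeq V>\Lambda_a\sqrt{|\sin2\beta|\;y_a\left(1+\frac{y_a^2}{2\alpha_{23}\cos2\beta}\right)},\qquad \Lambda_\mu\simeq8.0\ \mathrm{TeV},\quad\Lambda_e\simeq11.3\ \mathrm{TeV}. \label{limit}
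\end{equation}
This limit depends neither on $g_R$ nor on the flavor structure. At fixed $\alpha_{23}$, the terms of \eqref{rem} in $1/M_H^2$ and $1/v_R^2$ scale like $C^\chi$, so lowering $v_R$ further does not reopen an allowed window. Table~\ref{tab2} gives examples.

\subsection{The degenerate Casas--Ibarra scenario}\label{CI}

Reference~\cite{ZGM} takes $M_D=M\mathbb I$ with $M=Y_Rv_R/\sqrt2$, $\mu_S=\mu_X\mathbb I$, and a trivial Casas--Ibarra matrix \cite{CI}. In our conventions this is
\[
(m_D)_{ab}=(U_\nu^*)_{ab}\,M\sqrt{m_{\nu_b}/\mu_X}.
\]
This matrix is not Hermitian, but \eqref{kernel} does not require parity. Both $m_D^\dagger m_D$ and $M_N$ are diagonal. So $T$ is diagonal, and $T_{bb}\ge2/(3V^2)$ when $M_N\le M_H$. We use $|(U_\nu)_{e2}|=0.549$ and $m_{\nu_2}\ge\sqrt{\Delta m_{21}^2}=8.65$ meV \cite{NuFit}. Then
\[
|C^\chi_{e\mu}|\ge\frac{|s|\,|(m_D)_{e\mu}|}{12\pi^2V^2}\gtrsim3.0\times10^{-7}\,\frac{|s|\,Y_R}{v_R}\Big(\frac{\mathrm{MeV}}{\mu_X}\Big)^{1/2}.
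\]

The other contributions to this entry are of two kinds. Those linear in $m_D$ are smaller by a factor of order $m_\mu^2V^2/(v^2M_H^2)$. Those quadratic in $m_D$ are at most $m_\mu\eta\,(2+3/c^2)/(16\pi^2v^2)$. This is below $10^{-14}$ GeV$^{-1}$ for $\mu_X\ge1$ MeV, $m_{\nu_3}\le0.1$ eV and $|s|\le0.6$. In that range $|C^\chi_{e\mu}|<3\times10^{-13}$ GeV$^{-1}$, and therefore
\begin{equation}
v_R\gtrsim1.0\times10^3\ \mathrm{TeV}\;|\sin2\beta|\;Y_R\Big(\frac{\mathrm{MeV}}{\mu_X}\Big)^{1/2}. \label{limitCI}
\end{equation}
If instead $M_N>M_H$, then $M_H\ge15$ TeV already implies $v_R\gtrsim21\,\mathrm{TeV}/Y_R$. At the reference values $Y_R=0.1$ and $\mu_X=1$ MeV of Ref.~\cite{ZGM}, but with $\tan\beta=1/3$, the two cases together give $v_R\gtrsim60$ TeV for every $\alpha_{23}$.

Since $T$ is diagonal, we also have $|C^\chi_{\mu\mu}/C^\chi_{e\mu}|=|(U_\nu)_{\mu2}/(U_\nu)_{e2}|<1.53$. The chirally enhanced part of $|\Delta a_\mu|$ is thus below $5\times10^{-14}$ in this scenario.

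\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Case & $v_R$ & $m_{W'}$ & $m_{Z'}$\\ \hline\hline
Any real flavor structure, $y_\mu=2$ & 16 & 5.2 & 6.2\\ \hline
Any real flavor structure, $y_\mu=3$ & 27 & 8.8 & 10.5\\ \hline
Any flavor structure, $y_e=2$ & 23 & 7.5 & 8.9\\ \hline
Any flavor structure, $y_e=3$ & 39 & 12.7 & 15.2\\ \hline
Casas--Ibarra, $Y_R=0.1$, $\mu_X=1$ MeV & 60 & 19 & 23\\ \hline
\end{tabular}
\caption{One-loop lower limits in TeV for $\tan\beta=1/3$. The first four lines take $\alpha_{23}=1$ and $M_N\le M_H$. The gauge boson masses assume $g_R=g_L$. The last four lines exceed the direct limit $m_{W'}>6.4$ TeV.}\label{tab2}
\end{table}

\subsection{Higher orders and other constraints}

The results above are one-loop statements, like those of Ref.~\cite{ZGM}. For $k_2\neq0$, the two-loop Barr--Zee diagram with a top quark \cite{BZ} is also proportional to $s\,m_D$. It adds a term $-b/(c^2M_H^2)$ to $T$. The leading logarithm from photon exchange is $b\approx(4\alpha/3\pi)\,y_t^2\ln^2(M_H^2/m_t^2)\approx0.3$.

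We have not done the full two-loop calculation, so what follows is an estimate. With $b=1/2$, the first four limits on $v_R$ in Table~\ref{tab2} become about $10$, $22$, $14$ and $32$ TeV. In Section~\ref{CI} the amplitude is multiplied by about $1-2b/(c\,\alpha_{23}K)$. This strengthens \eqref{limitCI} for $\alpha_{23}\ll1$, but it can cancel the amplitude for $\alpha_{23}$ near $1$.

Other observables probe the same region. In the muon lines of Table~\ref{tab2} the heavy admixture of $\nu_\mu$ is at least $6\times10^{-4}$, and the non-unitarity fits \cite{Blennow} are at least as restrictive as the dipoles. In the electron lines the admixture can be below $4\times10^{-4}$, which the fits allow. Tree-level scalar exchange in meson mixing and rare meson decays can give stronger limits on $M_H$. Those limits depend on the right-handed quark mixing, which does not enter \eqref{kernel}. Finally, a large $s\,(m_D)_{aa}$ requires a cancellation between $Y$ and $\tilde Y$ in the mass of lepton $a$.

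\section{Conclusions}\label{concl}

We have summed the one-loop lepton dipoles of the DLRSM for a general bidoublet vacuum and general flavor. For $k_2=0$ and small $m_D$, the muon anomalous moment fills the band \eqref{band}. The band contains zero at every $v_R$, and for $g_R=g_L$ it agrees with experiment in its entirety above $330$ GeV. Thus $a_\mu$ gives no parameter-independent lower limit on $v_R$, and the 1 TeV limit of Ref.~\cite{ZGM} does not hold.

The sensitivity to a high scale comes from the product $m_D\sin2\beta$. Its coefficient \eqref{kernel} is built from positive kernels, and \eqref{row} shows that at one loop neither the gauge and scalar diagrams nor the different flavors can cancel it in a whole row. The resulting limits \eqref{limit} and \eqref{limitCI} are necessarily conditional on this product. In the examples given they reach $16$ to $60$ TeV, and they exceed the direct searches for large Dirac couplings and in the degenerate Casas--Ibarra scenario. A two-loop calculation is needed to make them precise when $\alpha_{23}$ is of order one.

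\appendix

\section{Neutral gauge boson sum}\label{neutral}

We use the method of Georgi and Weinberg \cite{GW}, which avoids diagonalization. The neutral mass terms are $v^2X_1^2/8+v_R^2X_2^2/8$, where
\[
X_1=g_LW_L^3-g_RW_R^3,\qquad X_2=g_RW_R^3-g_{BL}B .
\]
Both fields are combinations of $Z$ and $Z'$ only. The photon is $A=e(W_L^3/g_L+W_R^3/g_R+B/g_{BL})$, with $e^{-2}=g_L^{-2}+g_R^{-2}+g_{BL}^{-2}$. Put $s_2^2=e^2/g_L^2+e^2/g_R^2<1$. Then $g_LW_L^3=eA+(1-s_W^2)X_1+(1-s_2^2)X_2$, and a fermion couples to
\[
eQA+(T_{3L}-s_W^2Q)X_1+(T_{3L}+T_{3R}-s_2^2Q)X_2 .
\]
For a charged lepton, $X_1$ has $g_V=s_W^2-\frac14$ and $|g_A|=\frac14$, while $X_2$ has $g_V=s_2^2-\frac12$ and $g_A=0$.

The sum of \eqref{mZ} over $Z$ and $Z'$ is a contraction of the couplings with the inverse mass matrix. It is therefore unchanged by a linear change of the massive fields. In the basis $(X_1,X_2)$ the inverse mass matrix is $\operatorname{diag}(4/v^2,4/v_R^2)$, so
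\[
16\pi^2C_{Z,Z'}=M_\ell\left[\frac{(1-4s_W^2)^2-5}{3v^2}+\frac{4(1-2s_2^2)^2}{3v_R^2}\right].
\]
The SM value is the first term with $v\to v_F$. Subtracting it and using \eqref{sum1} gives \eqref{CZ}.

\section{Master formulas for the one-loop contributions}\label{master}

The following are the standard results \cite{Leveille}, in the form of Eqs.~(18)--(20) of Ref.~\cite{CHS}, whose coefficient is $c_R=-eC/4$. For a boson of mass $M$, with the functions evaluated at $\hat m^2/M^2$,
\begin{align}
\text{FVV:}\quad16\pi^2M^2C&=\tfrac12\big(g^{L\dagger}Fg^LM_\ell+M_\ell\,g^{R\dagger}Fg^R\big)-g^{L\dagger}\hat m\,G\,g^R,\label{mV}\\
\text{FSS:}\quad16\pi^2M^2C&=-2\Gamma_L\hat m\,I\,\Gamma_R-\Gamma_Lf\,\Gamma_L^\dagger M_\ell-M_\ell\Gamma_R^\dagger f\,\Gamma_R,\label{mS}\\
\text{VFF:}\quad16\pi^2M^2C&=\tfrac43(g_V^2-5g_A^2)M_\ell,\label{mZ}\\
\text{SFF:}\quad16\pi^2M^2C&=\tfrac13\big(yy^\dagger M_\ell+M_\ell\,y^\dagger y\big)+2y\,M_\ell\Big(\ln\frac{M^2}{M_\ell^2}-\frac32\Big)y .\label{mN}
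\end{align}
In the last line a real scalar couples to $\overline{\ell_L}\,y\,\ell_R+\text{h.c.}$ The functions are
\begin{align*}
I(x)&=\int_0^1\frac{u(1-u)\,du}{u+x(1-u)}=\frac{1-x^2+2x\ln x}{2(1-x)^3}, & G&=4-6xI,\\
f(x)&=\int_0^1\frac{u^2(1-u)\,du}{u+x(1-u)}=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}, & F&=\frac{10}3-6xf .
\end{align*}
In the notation of Ref.~\cite{CHS}, $I=2f_\Phi$, $f=4\tilde f_\Phi$, $G=4f_V$ and $F=-8\tilde f_V$. Both $I$ and $f$ are decreasing, with $I(0)=1/2$, $I(1)=f(0)=1/6$ and $f(1)=1/12$.

The weight $w=u/(u+x(1-u))$ decreases from $1$ to $0$ as $x$ grows. Since $1-w=x(1-u)/(u+x(1-u))$,
\begin{equation}
\begin{aligned}
xI&=\frac12-\int_0^1u\,w\,du, & G&=1+6\int_0^1u\,w\,du,\\
xf&=\frac13-\int_0^1u^2w\,du, & F&=\frac43+6\int_0^1u^2w\,du .
\end{aligned}\label{reps}
\end{equation}
All the bounds on loop functions used in the text follow from these representations.

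\end{document}
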